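\documentclass[aps,prc,onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal coupled channel bounds on the mass of the $P_c(4380)$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the mass of the $J^P=3/2^-$ $\Sigma_c^*\bar D$ molecule without choosing a potential. All $S$-wave $\Sigma_c^{(*)}\bar D^{(*)}$ channels are coupled, the hyperfine splittings are kept to all orders, and the interaction, local or nonlocal, need only respect heavy-quark spin symmetry. If $P_c(4312)$ is the lowest $1/2^-$ level, no $3/2^-$ level lies below $4361.7$\,MeV. If, in addition, $P_c(4440)$ and $P_c(4457)$ are the lowest closed-channel levels, the lowest $3/2^-$ state lies between $4370.6$ and $4376.5$\,MeV for either spin assignment, and it is at least $62\%$ $\Sigma_c^*\bar D$. Both lower limits are optimal. We also obtain optimal lower bounds on the $3/2^-$--$1/2^-$ splitting of the $b\bar c$, $c\bar b$ and $b\bar b$ pentaquarks.
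\end{abstract}
\maketitle

\section{Introduction}

Hidden-charm pentaquarks are leading candidates for meson-baryon molecules. In 2015 LHCb reported a broad $P_c(4380)$ and a narrower $P_c(4450)$~\cite{LHCb15}. A larger sample later showed three narrow peaks, at $4311.9$, $4440.3$ and $4457.3$\,MeV, and left the broad structure undecided~\cite{LHCb19}.

Shimizu, Suenaga and Harada~\cite{SSH} proposed that $P_c(4380)$ is bound through the $\Sigma_c^*\bar D$--$\Sigma_c\bar D^*$ transition. With an $S$-wave one-pion exchange potential they reported one or two $3/2^-$ states several MeV below threshold, dominated by $\Sigma_c^*\bar D$, together with bottom analogues. Later calculations added further channels, the tensor force and quark cores~\cite{YS,SH,Yama}.

Heavy-quark spin symmetry (HQSS) connects this state with the three narrow peaks. In a contact theory without channel coupling, Ref.~\cite{Liu} places it $64.0$--$64.3$\,MeV above the $\Sigma_c\bar D$ molecule. Coupled channel calculations also produce it~\cite{Xiao19,Du20,Du21}, and Refs.~\cite{Du20,Du21} find evidence for a narrow $P_c(4380)$ in the LHCb spectrum. Coupled channel effects are small in the saturation model of Ref.~\cite{Peng}, and a recent boson exchange calculation again gives a state in this region~\cite{RR}. In contrast, the Born-Oppenheimer analysis of Ref.~\cite{ABB}, which treats spin splittings at first order, identifies the lowest $3/2^-$ partner with $P_c(4337)$~\cite{LHCb22}.

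Each of these predictions relies on a particular interaction or on an expansion in the splittings. Channel coupling lowers the $3/2^-$ level, and its short-distance strength is unknown. In this paper we determine how low the level can be for \emph{any} $S$-wave interaction with HQSS. The answer is $49.8$\,MeV above $P_c(4312)$ if only that state is used, and $58.7$\,MeV above it if all three peaks are used. We construct interactions that approach these limits. To our knowledge, such lower bounds have not been given before. An elementary upper bound completes a window $5.9$\,MeV wide.

Variational mass inequalities have a long history~\cite{NL}. We use the light-spin basis of Refs.~\cite{Xiao13,SYH,Du21}. The idea of deriving one operator inequality from others by congruence with constant matrices is taken from the theory of linear matrix inequalities~\cite{HKM}, although our proofs do not depend on that theory.

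Section~\ref{sec:H} defines the Hamiltonian. Section~\ref{sec:bounds} derives the bounds, and Sec.~\ref{sec:b} applies them to bottom quarks. Section~\ref{sec:sum} summarizes the results and discusses the tensor force.

\section{Spin-symmetric potential for $\Sigma_c^{(*)}\bar D^{(*)}$ channels}
\label{sec:H}

We work with isospin $1/2$, $S$ waves and a common reduced mass $\mu$. With the hadron masses of Ref.~\cite{SSH}, the $\Sigma_c\bar D$ threshold is $E_{\rm th}=4320.7$\,MeV, and
\begin{equation}
\Delta_M=m_{\bar D^*}-m_{\bar D}=141.4\ \mbox{MeV},\qquad
\Delta_B=m_{\Sigma_c^*}-m_{\Sigma_c}=64.6\ \mbox{MeV}.
\end{equation}
The light quarks carry total spin $K=1/2$ or $3/2$. By HQSS the interaction consists of one radial operator for each $K$. Labeling these by $2K+1$, we write
\begin{equation}
h_2=h_0+V_2,\qquad h_4=h_0+V_4,\qquad h_0=E_{\rm th}-\frac{\nabla^2}{2\mu}.
\end{equation}
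We assume only that $h_2$ and $h_4$ are self-adjoint and bounded below, and that the potentials do not move the continuum thresholds. The potentials may be nonlocal, and they may have unrelated shapes, signs and strengths.

For $J=1/2$ the channels are $(\Sigma_c\bar D,\Sigma_c\bar D^*,\Sigma_c^*\bar D^*)$. For $J=3/2$ they are $(\Sigma_c^*\bar D,\Sigma_c\bar D^*,\Sigma_c^*\bar D^*)$. In these two spaces we use the orthonormal bases
\begin{align}
e_1&=\Big(\tfrac1{\sqrt3},\tfrac23,\tfrac{\sqrt2}3\Big),&
e_2&=\Big(0,-\tfrac1{\sqrt3},\sqrt{\tfrac23}\Big),&
e_3&=\Big(-\sqrt{\tfrac23},\tfrac{\sqrt2}3,\tfrac13\Big),\nonumber\\
f_1&=\Big(\tfrac1{\sqrt3},-\tfrac13,\tfrac{\sqrt5}3\Big),&
f_2&=\Big(-\sqrt{\tfrac23},-\tfrac{\sqrt2}6,\tfrac{\sqrt{10}}6\Big),&
f_3&=\Big(0,\sqrt{\tfrac56},\tfrac1{\sqrt6}\Big).
\label{basis}
\end{align}
By the recoupling coefficients in Eqs.~(1) and (2) of Ref.~\cite{Du21}, $e_3$ is the only $K=3/2$ state with $J=1/2$, and $f_1$ is the only $K=1/2$ state with $J=3/2$. The remaining vectors are chosen so that $e_2$ and $f_3$ contain no $\bar D$. The Hamiltonians are then
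\begin{equation}
H_{1/2}={\rm diag}(h_2,h_2,h_4)+M,\qquad
H_{3/2}={\rm diag}(h_2,h_4,h_4)+N.
\label{H}
\end{equation}
Here $M$ and $N$ are the threshold matrices ${\rm diag}(0,\Delta_M,\Delta_M+\Delta_B)$ and ${\rm diag}(\Delta_B,\Delta_M,\Delta_M+\Delta_B)$, written in the bases (\ref{basis}):
\begin{align}
M&=\begin{pmatrix}\hat M&m\\ m^T&M_{33}\end{pmatrix},\qquad
\hat M=\begin{pmatrix}
\frac23\Delta_M+\frac29\Delta_B&\frac{2\sqrt3}9\Delta_B\\[2pt]
\frac{2\sqrt3}9\Delta_B&\Delta_M+\frac23\Delta_B\end{pmatrix},\nonumber\\
m^T&=\tfrac{\sqrt2}3\Big(\Delta_M+\tfrac13\Delta_B,\ \tfrac1{\sqrt3}\Delta_B\Big),\qquad
M_{33}=\tfrac13\Delta_M+\tfrac19\Delta_B,\\[4pt]
N&=\begin{pmatrix}N_{11}&n^T\\ n&\hat N\end{pmatrix},\qquad
\hat N=\begin{pmatrix}
\frac13\Delta_M+\frac{17}{18}\Delta_B&\frac{\sqrt{15}}{18}\Delta_B\\[2pt]
\frac{\sqrt{15}}{18}\Delta_B&\Delta_M+\frac16\Delta_B\end{pmatrix},\nonumber\\
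n^T&=\tfrac{\sqrt2}3\Big(\Delta_M-\tfrac16\Delta_B,\ \tfrac{\sqrt{15}}6\Delta_B\Big),\qquad
N_{11}=\tfrac23\Delta_M+\tfrac89\Delta_B.
\end{align}
In MeV,
\begin{equation}
M=\begin{pmatrix}108.622&24.865&76.808\\24.865&184.467&17.582\\76.808&17.582&54.311\end{pmatrix},\qquad
N=\begin{pmatrix}151.689&61.581&19.657\\61.581&108.144&13.900\\19.657&13.900&152.167\end{pmatrix}.
\end{equation}
We denote the bottom of the spectrum of $H_J$ by $E_J$, and the number of its levels strictly below $E$ by $\nu_J(E)$.

The potential of Ref.~\cite{SSH} is the two-channel truncation of the special case $V_2=\lambda Y_1$, $V_4=-\lambda Y_1/2$, where $\lambda=gg_1m_\pi^3/(8\pi f_\pi^2)$ and
\begin{equation}
m_\pi r\,Y_1=e^{-m_\pi r}-e^{-\Lambda r}\Big[1+\frac{\Lambda^2-m_\pi^2}{2\Lambda}\,r\Big].
\end{equation}
For $\Lambda>m_\pi$ the bracket is at most $e^{(\Lambda-m_\pi)r}$, so $0\le Y_1\le e^{-m_\pi r}/(m_\pi r)$. The potential matrix is therefore bounded below by $-\lambda e^{-m_\pi r}/(2m_\pi r)$. Bargmann's condition~\cite{Barg} states that binding requires $2\mu\int_0^\infty r|V|\,dr>1$. For $g=0.60$, $m_\pi=137.2$\,MeV, $f_\pi=92.4$\,MeV and $\mu\le1.12$\,GeV, the left side is $\mu\lambda/m_\pi^2\le0.43\,g_1$. This is below $1$ throughout the range $g_1\le1.95$ of Ref.~\cite{SSH}. That potential, as printed, thus has no hidden-charm bound state for any cutoff. We shall infer the attraction from the observed states instead.

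\section{Bounds on the binding energy and the mixing structure}
\label{sec:bounds}

\emph{Comparison of the two spectra.}
Suppose that, for some numbers $E$, $X$ and $Y$,
\begin{equation}
h_2\ge E-X,\qquad h_4\ge E-Y.
\label{XY}
\end{equation}
Choose $\alpha\in\mathbb R^2$, put $\beta=n/(\alpha\cdot m)$, and require
\begin{equation}
|\alpha|\le1,\qquad|\beta|\le1.
\label{norm}
\end{equation}
To a $J=3/2$ wave function $\psi=(u;v_1,v_2)$ we assign the $J=1/2$ trial function
\begin{equation}
W\psi=(\alpha_1u,\ \alpha_2u;\ \beta_1v_1+\beta_2v_2).
\end{equation}
From Eq.~(\ref{H}),
\begin{align}
&\langle\psi|H_{3/2}-E|\psi\rangle-\langle W\psi|H_{1/2}-E|W\psi\rangle\nonumber\\
&\quad=(1-|\alpha|^2)\langle u|h_2-E|u\rangle
+\langle v|(1-\beta\beta^T)\otimes(h_4-E)|v\rangle
+\langle\psi|N-W^TMW|\psi\rangle.
\end{align}
The coefficients of $h_2$ and $h_4$ are nonnegative by Eq.~(\ref{norm}), so we may insert Eq.~(\ref{XY}). The right side is then at least $\langle\psi|R|\psi\rangle$, where
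\begin{equation}
R=\begin{pmatrix}
N_{11}-X-\alpha^T(\hat M-X)\alpha&0\\
0&\hat N-Y-(M_{33}-Y)\beta\beta^T
\end{pmatrix}.
\label{R}
\end{equation}
The off-diagonal block, $n-(\alpha\cdot m)\beta$, vanishes by the choice of $\beta$. The unknown potentials no longer appear.

If $R\ge s$, we have $H_{3/2}-E-s\ge W^T(H_{1/2}-E)W$. On any subspace where the left side is negative definite, $W$ is injective, and $H_{1/2}-E$ is negative definite on its image. The min-max principle gives
\begin{equation}
R\ge s\quad\Longrightarrow\quad\nu_{3/2}(E+s)\le\nu_{1/2}(E).
\label{count}
\end{equation}
For $E=E_{1/2}$ the last number is zero, and hence $E_{3/2}\ge E_{1/2}+s$.

\medskip
\emph{Bounds from the ground state alone.}
Let $\lambda_{\min}$ denote the lowest eigenvalue, and define
\begin{align}
s_2&=N_{11}-\lambda_{\min}(\hat M)
=\tfrac49\Delta_B-\tfrac16\Delta_M+\tfrac1{18}\sqrt{9\Delta_M^2+24\Delta_M\Delta_B+64\Delta_B^2},\nonumber\\
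s_4&=\lambda_{\min}(\hat N)-M_{33}
=\tfrac49\Delta_B+\tfrac13\Delta_M-\tfrac19\sqrt{9\Delta_M^2-21\Delta_M\Delta_B+16\Delta_B^2}.
\end{align}
These are the splittings of an isolated level with $K=1/2$ and with $K=3/2$. We show that no mixture can have a smaller splitting: for $0<t\equiv\Delta_B/\Delta_M\le3$,
\begin{equation}
s_*\equiv\min(s_2,s_4)\ \le\ E_{3/2}-E_{1/2}\ \le\ \Delta_B.
\label{main1}
\end{equation}

Take $E=E_{1/2}$. Restricting $H_{1/2}\ge E$ to each value of $K$ gives Eq.~(\ref{XY}) with $X=\lambda_{\min}(\hat M)$ and $Y=M_{33}$. For $|\alpha|=1$, Eq.~(\ref{R}) becomes
\begin{equation}
R={\rm diag}\big(N_{11}-\alpha^T\hat M\alpha,\ \hat N-M_{33}\big),
\end{equation}
and the second block is at least $s_4$. It remains to find a unit vector $\alpha$ for which the first block is at least $s_*$ and
\begin{equation}
(\alpha\cdot m)^2\ge|n|^2=\tfrac29\Delta_M^2\big(1-\tfrac13t+\tfrac49t^2\big).
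\end{equation}

For $t\le3/4$ we have $|n|^2\le\frac29\Delta_M^2$. Let $\alpha=(\cos\theta,-\sin\theta)$ be the lowest eigenvector of $\hat M$, so that the first block equals $s_2$. Then $\tan2\theta=4\sqrt3\,t/(3+4t)<1$. This gives $0<\theta<\pi/8$ and $t=3\sin2\theta/[8\sin(\frac\pi3-2\theta)]$, and therefore
\begin{equation}
\frac{3\,\alpha\cdot m}{\sqrt2\,\Delta_M}
=\cos\theta+\frac{2t}3\sin\Big(\frac\pi6-\theta\Big)
=\cos\theta+\frac{\sin2\theta}{8\cos(\frac\pi6-\theta)}
\ge\cos\theta\Big(1+\frac{\sin\theta}4\Big).
\end{equation}
With $\sigma=\sin\theta<0.39$, the square of the last expression is at least $1+\frac12\sigma(1-2\sigma-\sigma^2)>1$, as required.

For $3/4\le t\le3$ take $\alpha=(1,0)$. Then $(\alpha\cdot m)^2-|n|^2=\frac2{27}\Delta_M^2\,t(3-t)\ge0$. The first block is $\frac23\Delta_B$, and
\begin{equation}
\tfrac23\Delta_B-s_4=\tfrac19\Delta_M\Big[\sqrt{(3-2t)^2+3t(4t-3)}-(3-2t)\Big]\ge0.
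\end{equation}
This proves the lower bound in Eq.~(\ref{main1}).

For the upper bound, split a $J=1/2$ function $\phi=(u_1,u_2;v)$ into the $J=3/2$ functions $\psi'=(u_1;v,0)$ and $\psi''=(u_2;0,0)$. Their squared norms add up to that of $\phi$, and
\begin{align}
&\langle\phi|H_{1/2}+\Delta_B|\phi\rangle-\langle\psi'|H_{3/2}|\psi'\rangle-\langle\psi''|H_{3/2}|\psi''\rangle\nonumber\\
&\quad=\tfrac16\Delta_B\big\|\sqrt2\,u_1+\tfrac{2\sqrt6}3u_2+v\big\|^2+\tfrac13(\Delta_M+\Delta_B)\|u_2\|^2\ge0.
\end{align}
Minimizing over $\phi$ gives $E_{3/2}\le E_{1/2}+\Delta_B$.

For hidden charm, $s_2=50.49$\,MeV and $s_4=49.81$\,MeV. Setting $E_{1/2}=4311.9$\,MeV, we obtain
\begin{equation}
4361.7\ \mbox{MeV}\le E_{3/2}\le4376.5\ \mbox{MeV}.
\label{win1}
\end{equation}
The whole interval is below the $\Sigma_c^*\bar D$ threshold of $4385.3$\,MeV, so the level is a bound state.

\medskip
\emph{Bounds from the three observed masses.}
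Following Feshbach~\cite{Fesh}, let $F_J$ be the lowest level of $H_J$ when the $\bar D$ channel is removed and both $\bar D^*$ channels are kept. We now assume that $P_c(4440)$ and $P_c(4457)$ are these levels. As in Ref.~\cite{Liu}, scenario A has $(F_{1/2},F_{3/2})=(4440.3,4457.3)$\,MeV, and scenario B has the opposite order.

The states $e_2$ and $f_3$ lie entirely in the $\bar D^*$ channels. Thus $h_2+M_{22}\ge F_{1/2}$ and $h_4+N_{33}\ge F_{3/2}$, and Eq.~(\ref{XY}) holds with
\begin{equation}
X=E+M_{22}-F_{1/2},\qquad Y=E+N_{33}-F_{3/2}.
\label{XYF}
\end{equation}
For a trial value of $s$, define
\begin{align}
p&=m^T(\hat M-X)^{-1}m,&q&=M_{33}-Y,\nonumber\\
\tilde p&=N_{11}-X-s,&\tilde q&=n^T(\hat N-Y-s)^{-1}n.
\label{pq}
\end{align}
In every case below, $q$, $\tilde p$ and the two inverted matrices are positive. This follows from $\lambda_{\min}(\hat M)=101.20$\,MeV and $\lambda_{\min}(\hat N)=104.12$\,MeV, together with the tabulated $X$, $Y$ and $s$. Choose
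\begin{equation}
\alpha=\sqrt{\tilde p/p}\;(\hat M-X)^{-1}m,\qquad\mbox{so that}\qquad\beta=n/\sqrt{p\tilde p}.
\end{equation}
The first block of $R-s$ then vanishes. The second is $\hat N-Y-s-q\,nn^T/(p\tilde p)$, which is nonnegative exactly when
\begin{equation}
q\tilde q\le p\tilde p.
\label{crit}
\end{equation}

Table~\ref{tab:cert} verifies Eqs.~(\ref{norm}) and (\ref{crit}). Each entry follows from Eq.~(\ref{pq}) by inverting a $2\times2$ matrix. Rows A and B, for which $E=E_{1/2}=4311.9$\,MeV, give $E_{3/2}-E_{1/2}\ge58.8$ and $58.7$\,MeV. Hence, in both scenarios,
\begin{equation}
4370.6\ \mbox{MeV}\le E_{3/2}\le4376.5\ \mbox{MeV}.
\label{main2}
\end{equation}

\begin{table}[t]
\caption{Verification of $R\ge s$. The quantities $X$, $Y$, $s$, $p$ and $\tilde q$ are in MeV, and the products are in MeV$^2$. In rows A1 and B1, $X$ and $Y$ are increased by $10$\,MeV. In rows A2 and B2, $\Delta_M$ is replaced by $71.4$\,MeV in $N$ only, which gives $\lambda_{\min}(\hat N)=69.53$\,MeV.}
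\label{tab:cert}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
&$X$&$Y$&$s$&$p$&$\tilde q$&$q\tilde q$&$p\tilde p$&$|\alpha|^2$&$|\beta|^2$\\ \hline
A &56.07& 6.77&58.8&115.27& 89.07&4235&4244&0.763&0.985\\
B &39.07&23.77&58.7& 85.53&150.69&4603&4612&0.808&0.906\\
A1&66.07&16.77&56.9&145.80&110.36&4143&4188&0.769&0.998\\
B1&49.07&33.77&56.4&100.74&226.19&4647&4656&0.828&0.897\\
A2&56.07& 6.77&38.0&115.27& 23.31&1108&1263&0.227&0.953\\
B2&39.07&23.77&43.6& 85.53& 49.44&1510&1912&0.335&0.629\\
\end{tabular}
\end{ruledtabular}
\end{table}

An observed peak is shifted from its closed-channel level, and the measured masses have errors. Rows A1 and B1 show the sensitivity to both effects. If the differences $F_J-E_{1/2}$ are smaller by up to $10$\,MeV, the splitting is still at least $56.4$\,MeV.

\medskip
\emph{Optimality.}
Let $\varphi$ and $\varphi'$ be real, smooth, normalized radial functions of compact support, with overlap $c\in(0,1)$. Let $\Pi$ project on their span, and set
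\begin{align}
h_2&=(E-X)|\varphi\rangle\langle\varphi|+U\big(\Pi-|\varphi\rangle\langle\varphi|\big)+(1-\Pi)h_0(1-\Pi),\nonumber\\
h_4&=(E-Y)|\varphi'\rangle\langle\varphi'|+U\big(\Pi-|\varphi'\rangle\langle\varphi'|\big)+(1-\Pi)h_0(1-\Pi).
\label{ex}
\end{align}
The potentials $h_{2,4}-h_0$ have finite rank and finite range. The complement of $\Pi$ contributes nothing below threshold. As $U\to\infty$, the finite levels within $\Pi$ have $K=1/2$ components proportional to $\varphi$ and $K=3/2$ components proportional to $\varphi'$. Measured from $E$, they tend to the eigenvalues of
\begin{equation}
\begin{pmatrix}\hat M-X&c\,m\\ c\,m^T&M_{33}-Y\end{pmatrix}\quad(J=\tfrac12),\qquad
\begin{pmatrix}N_{11}-X&c\,n^T\\ c\,n&\hat N-Y\end{pmatrix}\quad(J=\tfrac32).
\label{lim}
\end{equation}

First fix any $E<E_{\rm th}$. For $X=\lambda_{\min}(\hat M)$ and $Y\to-\infty$, the lowest eigenvalues tend to $0$ and $s_2$. For $Y=M_{33}$ and $X\to-\infty$, they tend to $0$ and $s_4$. The lower bound in Eq.~(\ref{main1}) is therefore optimal at every ground state mass. For $t\le1$ the upper bound is attained when $h_2=h_4$.

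Next take $X$ and $Y$ from row A or B, and choose $c^2=q/p<1$. The Schur complement $q-c^2p$ of the first matrix in Eq.~(\ref{lim}) vanishes, so $E_{1/2}=E$.

This example also has the required closed-channel levels. By Eq.~(\ref{basis}), removing the $\bar D$ channel imposes $u_1=\sqrt2\,v$ for $J=1/2$ and $u=\sqrt2\,v_1$ for $J=3/2$. Since $\varphi$ and $\varphi'$ are linearly independent, these components must vanish in the limit. Only $e_2$ and $f_3$ survive, and their levels are $E-X+M_{22}=F_{1/2}$ and $E-Y+N_{33}=F_{3/2}$. All three input masses are thus reproduced as $U\to\infty$.

The lowest eigenvalue $s_0$ of the second matrix solves $\tilde p=c^2\tilde q$, which is equality in Eq.~(\ref{crit}). As $s$ grows, $\tilde p$ decreases and $\tilde q$ increases. At $s=58.9$\,MeV in scenario A, $p\tilde p=4233<q\tilde q$. At $s=58.8$\,MeV in scenario B, $p\tilde p=4603<q\tilde q=4622$. Consequently
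\begin{equation}
58.8<s_0/\mbox{MeV}<58.9\quad\mbox{(A)},\qquad
58.7<s_0/\mbox{MeV}<58.8\quad\mbox{(B)}.
\end{equation}
Equation~(\ref{norm}) still holds at $s_0$, because $|\alpha|$ decreases with $s$ and $|n|^2=4179\,\mbox{MeV}^2<p\tilde p$. So $s_0$ is both a lower bound and a limit of examples. The three masses alone allow no better bound.

\medskip
\emph{Number of states and mixing.}
For $E=E_{\rm th}$, the values (\ref{XYF}) exceed those of rows A and B by $8.8$\,MeV, so rows A1 and B1 apply. Equation~(\ref{count}) gives
\begin{equation}
\nu_{3/2}(4377.1\ \mbox{MeV})\le\nu_{1/2}(E_{\rm th}).
\end{equation}
If $P_c(4312)$ is the only $1/2^-$ bound state, the window (\ref{main2}) contains exactly one $3/2^-$ level.

Let $Q$ project on the two $\bar D^*$ channels. Passing from $H_{3/2}$ to $H_{3/2}-\eta Q$ replaces $\Delta_M$ by $\Delta_M-\eta$ in $N$. The derivation of Eq.~(\ref{count}) did not use the entries of $N$, so it still applies, with $X$ and $Y$ unchanged. For $\eta=70$\,MeV, rows A2 and B2 give $H_{3/2}-\eta Q\ge E_{1/2}+s$. In the $3/2^-$ ground state it follows that
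\begin{equation}
\langle Q\rangle\le\frac{E_{3/2}-E_{1/2}-s}{\eta}\le\frac{\Delta_B-s}{\eta}
=0.38\ \ \mbox{(A)},\qquad0.30\ \ \mbox{(B)}.
\end{equation}

We conclude that every Hamiltonian (\ref{H}) with the three input levels has a $3/2^-$ state bound by $8.8$--$14.7$\,MeV. Its $\Sigma_c^*\bar D$ probability is at least $62\%$ in scenario A and at least $70\%$ in scenario B. We do not claim that these two probabilities are optimal.

\section{Pentaquarks with bottom quarks}
\label{sec:b}

Equation~(\ref{main1}) involves only the hyperfine splittings. It applies to each heavy flavor separately, with no assumption that the potentials are flavor independent. Table~\ref{tab:b} gives the results for the masses of Ref.~\cite{SSH}. All four systems have $t<3$, and all four lower bounds are optimal.

\begin{table}[t]
\caption{Bounds on the splitting of the lowest $3/2^-$ and $1/2^-$ levels, in MeV.}
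\label{tab:b}
\begin{ruledtabular}
\begin{tabular}{lccccc}
System&$\Delta_M$&$\Delta_B$&$s_2$&$s_4$&$E_{3/2}-E_{1/2}$\\ \hline
$\Sigma_c^{(*)}\bar D^{(*)}$&141.4&64.6&50.49&49.81&49.8--64.6\\
$\Sigma_b^{(*)}\bar D^{(*)}$&141.4&20.2&14.52&16.59&14.5--20.2\\
$\Sigma_c^{(*)}B^{(*)}$&45.4&64.6&54.29&26.73&26.7--64.6\\
$\Sigma_b^{(*)}B^{(*)}$&45.4&20.2&15.76&15.63&15.6--20.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $b\bar b$ and $b\bar c$, the mass of either ground state fixes the other within an interval of $4.6$ and $5.7$\,MeV, respectively. For example, suppose the lowest $\Sigma_b^*B$ state is bound by $10$\,MeV, the scale suggested in Ref.~\cite{SSH}. Then there must be a $\Sigma_bB$ state bound by $5.4$--$10$\,MeV.

For $c\bar b$ the lowest $3/2^-$ threshold is $\Sigma_cB^*$ rather than $\Sigma_c^*B$. In that case the upper bound does not by itself imply binding, and we do not claim that it is optimal.

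\section{Summary and discussion}
\label{sec:sum}

We have found the lowest mass that HQSS allows for the $3/2^-$ molecule in the $S$-wave coupled channel problem. It is $4361.7$\,MeV given $P_c(4312)$, and $4370.6$\,MeV given all three narrow peaks. The bounds hold for every potential and cutoff in this class, and Eq.~(\ref{ex}) shows that they cannot be improved with the same input. Since the $P_c(4312)$ mass has a systematic error of $^{+6.8}_{-0.6}$\,MeV~\cite{LHCb19}, the most useful prediction is the splitting, $58.7$--$64.6$\,MeV for the central input masses.

The first lower bound extends to tensor forces of any strength. Let the interaction conserve angular momentum and parity and not act on the heavy spins, but allow it to mix orbital angular momenta $L$. Now $K$ includes $L$, and the $J=3/2$ sector gains a $K=5/2$ part with no $S$ wave. The threshold term commutes with $L^2$ and lies between $0$ and $\Delta_M+\Delta_B$. Let $E$ be the lowest negative-parity energy, and take $t\le1$. Let $\psi$ be a normalized $3/2^-$ state with the open $\Sigma_c\bar D$ channel removed, and let $P_D$ be its probability for $L>0$.

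Choose the unit vector $\alpha$ used for Eq.~(\ref{main1}), and put $w=(1-\beta\beta^T)^{1/2}v$. Consider four trial states: $W\psi$, $(0,0;w_1)$, $(0,0;w_2)$, and the $K=5/2$ part of $\psi$. Their squared norms, their $L>0$ weights, and their kinetic plus potential energies add up to those of $\psi$.

In the $S$ wave, their total threshold energy is below that of $\psi$ by $\langle R\rangle\ge s_*(1-P_D)$. For $L>0$, their threshold energy is at most $(\Delta_M+\Delta_B)P_D$, while that of $\psi$ is at least $\Delta_BP_D$. Each trial state has energy at least $E$, so
\begin{equation}
\langle\psi|H|\psi\rangle\ge E+s_*-(s_*+\Delta_M)P_D.
\end{equation}
The loss is about $1.9$\,MeV for each percent of $L>0$ probability. Identifying $P_c(4337)$ as the $3/2^-$ partner of $P_c(4312)$, as in Ref.~\cite{ABB}, therefore requires $P_D$ of about $13\%$ or more. Otherwise it requires effects outside our Hamiltonian, such as spin splittings at short distance that differ from those of the free hadrons. We have not extended the narrower window (\ref{main2}) to tensor forces.

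Our Hamiltonian also omits isospin breaking, the differences among the reduced masses, the baryon widths, and the open $\Lambda_c\bar D^{(*)}$ and charmonium channels. We have not bounded the shifts that these produce, so calculations that include them need not obey Eq.~(\ref{main2}). For the same reason, our results concern the mass of the molecule and do not explain the large width reported in 2015. A measured splitting outside the window would measure these omitted effects, or else rule out the assumed identification of the three peaks.

\begin{thebibliography}{99}
\bibitem{LHCb15} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 115}, 072001 (2015).
\bibitem{LHCb19} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 122}, 222001 (2019).
\bibitem{SSH} Y.~Shimizu, D.~Suenaga and M.~Harada, Phys. Rev. D {\bf 93}, 114003 (2016), arXiv:1603.02376.
\bibitem{YS} Y.~Yamaguchi and E.~Santopinto, arXiv:1606.08330.
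\bibitem{SH} Y.~Shimizu and M.~Harada, arXiv:1708.04743.
\bibitem{Yama} Y.~Yamaguchi {\it et al.}, arXiv:1907.04684.
\bibitem{Liu} M.-Z.~Liu {\it et al.}, Phys. Rev. Lett. {\bf 122}, 242001 (2019), arXiv:1903.11560.
\bibitem{Xiao19} C.~W.~Xiao, J.~Nieves and E.~Oset, arXiv:1904.01296.
\bibitem{Du20} M.-L.~Du {\it et al.}, Phys. Rev. Lett. {\bf 124}, 072001 (2020), arXiv:1910.11846.
\bibitem{Du21} M.-L.~Du {\it et al.}, JHEP {\bf 08}, 157 (2021), arXiv:2102.07159.
\bibitem{Peng} F.-Z.~Peng {\it et al.}, arXiv:2101.07213.
\bibitem{RR} H.~Rathod and A.~K.~Rai, arXiv:2612.21624.
\bibitem{ABB} F.~Alasiri, E.~Braaten and R.~Bruschini, arXiv:2610.06009.
\bibitem{LHCb22} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 128}, 062001 (2022).
\bibitem{NL} S.~Nussinov and M.~A.~Lampert, Phys. Rep. {\bf 362}, 193 (2002).
\bibitem{Xiao13} C.~W.~Xiao, J.~Nieves and E.~Oset, Phys. Rev. D {\bf 88}, 056012 (2013).
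\bibitem{SYH} Y.~Shimizu, Y.~Yamaguchi and M.~Harada, arXiv:1805.05740.
\bibitem{HKM} J.~W.~Helton, I.~Klep and S.~McCullough, Math. Program. {\bf 138}, 401 (2013), arXiv:1003.0908.
\bibitem{Barg} V.~Bargmann, Proc. Natl. Acad. Sci. USA {\bf 38}, 961 (1952).
\bibitem{Fesh} H.~Feshbach, Ann. Phys. (N.Y.) {\bf 19}, 287 (1962).
\end{thebibliography}

\end{document}
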